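\documentclass[10pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\check\Gamma}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Monodromy of the Hitchin Map from One Meromorphic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}

This paper gives a short proof of Copeland's description \cite{Copeland} of the monodromy of the rank 2 Hitchin fibration. We restrict the fibration to one line in its base. The line amounts to a meromorphic function on the curve, and the graph, the generators and the lattice of the theorem are all read off from the critical points of that function.

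Throughout, $M$ is a compact Riemann surface of genus $g>2$, $K$ is its canonical bundle, and homology has integer coefficients. Let $\MM$ be the moduli space of stable Higgs pairs $(V,\Phi)$, where $V$ has rank 2 and fixed determinant $\xi$ of odd degree, and $\Phi$ is trace-free \cite{Hitchin}. The Hitchin map is
\[
h:\MM\to H=H^0(M,K^2),\qquad h(V,\Phi)=-\det\Phi,
\]
the sign being only a convenience. Over the set $H^s\subset H$ of differentials whose zeroes are simple, $h$ is a bundle of tori. The monodromy representation is the action of $\pi_1(H^s,\omega)$ on $H_1(h^{-1}(\omega))$. We write $\tau$ for the loop $e^{i\theta}\omega$, $0\leq\theta\leq2\pi$.

Copeland works on a hyperelliptic curve. He finds generators for a subgroup of the surface braid group \cite{Copeland2}, realizes each of them by a loop of differentials, and passes to $\MM$ through a Burau representation. Work of Walker \cite{Walker} extends the result to all curves; see \cite{Schaposnik}. Baraglia and Schaposnik \cite{BS} gave a second treatment. It uses an exact sequence of the kind introduced in \cite{DL} to compare $\pi_1(H^s)$ with the surface braid group, and shows that the transpositions along arcs generate the image and act by Dehn twists. Closest in method to this paper is Baraglia \cite{Baraglia}, who proves in every rank that the monodromy is generated by Picard--Lefschetz transformations. He constructs vanishing cycles from arbitrary arcs between branch points, studies the lattice by a separate cutting argument, and identifies the group by the classification of vanishing lattices.

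Our tools are classical. Cutting a discriminant by a line is the method of Lefschetz and Zariski \cite{Lamotke}, \cite{Zariski}, and Proposition \ref{prop.line}, which we prove in full, is a case of Nori's \cite[Lemma 1.5]{Nori}. The graph is a drawing of Hurwitz's list of transpositions for a branched cover \cite{Hurwitz}. The formula for the pairing is the familiar rule for adding a square to a function \cite[Section 2]{AGV}. What shortens the proof is the observation that the vanishing arcs of a single line are already the edges of a cellular decomposition of $M$. No braid group is then needed, no loop has to be constructed by hand, and the lattice is found in a few lines. Apart from basic curve theory and topology, we quote only Hitchin's description of the fibers and the Picard--Lefschetz formula.

We prove the following statement, in which $M$ need not be hyperelliptic.

\begin{theorem}\label{thm.main}
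There are a basepoint $\omega\in H^s$, a finite graph $\cG$ whose vertices are the zeroes of $\omega$, and a skew bilinear pairing $e\cdot e'$ on $\ZZ E$, where $E$ is the edge set of $\cG$, with these properties.
\begin{itemize}
\item The group $\pi_1(H^s,\omega)$ is generated by elements $\sigma_e$, one for each $e\in E$.
\item The lattice $H_1(h^{-1}(\omega))$ is the quotient of $\ZZ E$ by the radical of the pairing.
\item The monodromy on this quotient is induced by the maps
\[
\tau e=-e,\qquad \sigma_{e'}e=e-(e\cdot e')e'.
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{Copeland}, and shows in addition that $\tau$ is redundant as a generator. The proof occupies Sections \ref{sec.pi1}--\ref{sec.monodromy}, and Proposition \ref{prop.pairing} computes the pairing from the graph. For hyperelliptic $M$, Proposition \ref{prop.explicit} writes out a graph, its intersection numbers and the kernel of the quotient. This graph has $6g-5$ edges, where Copeland's has $6g-2$. Section \ref{sec.note} explains why the formulas give an action of $\pi_1(H^s)$ only after passing to the quotient, here as in \cite{Copeland}.

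\section{The fundamental group of $H^s$}\label{sec.pi1}

We first find a line which carries all of $\pi_1(H^s)$. Fix a holomorphic one-form $\eta\neq0$. Let $Z$ be the set of its zeroes and let $M^\circ=M\setminus Z$. By writing a quadratic differential as $f\eta^2$, we regard $H$ as a space of holomorphic functions on $M^\circ$ which contains the constants.

Since $4g-4\geq2g+1$, the bundle $K^2$ is very ample. Hence these functions separate points and tangent vectors of $M^\circ$. Hence also the differentials with a multiple zero at a given point of $M$ form a subspace of codimension two in $H$.

Suppose that $f\eta^2$ vanishes nowhere on $Z$. Then $f$ has degree $4g-4$ and its set of poles is $Z$. So $df$ has $4g-4+|Z|$ poles and
\[
N=6g-6+|Z|
\]
zeroes, counted with multiplicity. We call such an $f$ \textbf{Morse} if the zeroes of $df$ are simple and the $N$ critical values are distinct. Adding a constant to $f$ does not affect this property.

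\begin{lemma}\label{lem.morse}
The Morse functions form a nonempty Zariski open subset of $H$.
\end{lemma}

\begin{proof}
The set is constructible, and it is open in the usual topology because simple zeroes of $df$ persist under perturbation. So it is Zariski open.

The forms $df$ have no common zero on $M^\circ$. By Bertini's theorem we may choose $f$ so that $df$ has simple zeroes on $M^\circ$ and $f\eta^2$ has no zero on $Z$. Choose $\phi\in H$ taking distinct values at the critical points of $f$. The critical values of $f+\epsilon\phi$ are $f(p)+\epsilon\phi(p)+O(\epsilon^2)$, where $p$ runs over these points, and they are distinct for small $\epsilon\neq0$.
\end{proof}

Fix a Morse function $f$, with critical points $p_j$ and critical values $t_j$. After adding a constant, we may assume that the $t_j$ are nonzero and have distinct arguments. Number them so that
\[
t_j=|t_j|e^{i\theta_j},\qquad 0\leq\theta_1<\dots<\theta_N<2\pi .
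\]
Our basepoint is $\omega=f\eta^2$. The differential $(f-t)\eta^2$ lies in $H^s$ exactly when $t$ is not one of the $t_j$. Let $\sigma_j$ be the loop in which $t$ leaves $0$ along the segment $[0,t_j]$, makes a small counterclockwise circuit of $t_j$, and returns along the segment.

\begin{proposition}\label{prop.line}
The loops $\sigma_1,\ldots,\sigma_N$ generate $\pi_1(H^s,\omega)$.
\end{proposition}

\begin{proof}
Let $\pi:H\to B=H/\CC\eta^2$ be the projection. Let $U\subset B$ be the image of the Morse functions, and put $W=H^s\cap\pi^{-1}(U)$. Then $W\to U$ is a fiber bundle, its fibers being lines with $N$ distinct, continuously moving punctures. The $\sigma_j$ generate the fundamental group of the fiber through $\omega$.

Let $Y\subset B$ be the image of the differentials having a multiple zero on $Z$. Since $\eta^2$ vanishes at least doubly at each point of $Z$, this is a finite union of subspaces of complex codimension two. If $\pi(\phi\eta^2)\notin Y$, then $\phi$ is not constant, and $(\phi-t)\eta^2\in H^s$ whenever $t$ is not a critical value of $\phi$ on $M^\circ$. As $H^s$ is open, $\pi:H^s\to B$ therefore has a local section near each point of $B\setminus Y$.

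Take a loop $\gamma$ in $H^s$ based at $\omega$. We may move it into $W$, whose complement is a proper subvariety. In the vector space $B$, the loop $\pi\gamma$ bounds a disk. Placed in general position, the disk misses $Y$ and meets $B\setminus U$ in finitely many points. Thus $\pi\gamma$ is homotopic in $U$ to a product of loops, each made of a path, the boundary of a tiny disk about one of these points, and the same path backwards.

Lift each tiny disk to $H^s$ by a local section. Since the fibers of $W\to U$ are connected, the corresponding path lifts to a path in $W$ from $\omega$ to the boundary of the lifted disk. Each loop of the product thus lifts to a loop in $W$ which is contractible in $H^s$. Dividing $\gamma$ by the product of these lifts does not change its class in $\pi_1(H^s)$, and yields a loop in $W$ whose image is contractible in $U$. Such a loop is homotopic into the fiber through $\omega$.
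\end{proof}

\section{Cellular decomposition of $M$}\label{sec.cells}

The same segments give the graph. Let $X=f^{-1}(0)$ be the set of zeroes of $\omega$. The only critical value on $[0,t_j]$ is $t_j$, and $p_j$ is the only critical point above it. Hence one component of $f^{-1}[0,t_j]$ is an arc $e_j$ which passes through $p_j$, is folded two-to-one onto the segment, and joins two distinct points of $X$. Every other component is an arc mapped homeomorphically to the segment, with one end in $X$ and the other end free. Arcs lying over different segments can meet only in $X$.

Let $\cG$ be the graph with vertex set $X$ and edge set $E=\{e_1,\ldots,e_N\}$. Orient the edges arbitrarily, and set $\sigma_{e_j}=\sigma_j$.

\begin{lemma}\label{lem.cells}
$\cG$ is the 1-skeleton of a cellular decomposition of $M$.
\end{lemma}

\begin{proof}
Let $T$ be the union of the segments $[0,t_j]$. Then $\mathbb P^1\setminus T$ is an open disk over which $f$ is branched only at $\infty$. Each component of its preimage is therefore an open disk, mapped as by $w\mapsto w^k$. So the graph $f^{-1}(T)$ cuts $M$ into disks. Erasing an edge with a free end preserves this property, and $\cG$ is obtained from $f^{-1}(T)$ by such erasures.
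\end{proof}

\section{The Prym variety}\label{sec.prym}

We now show that the edges span the homology of the fiber. The spectral curve $S$ is the curve $q^2=\omega$ in the total space of $K$. It is a double cover $c:S\to M$ branched at $X$, and has genus $4g-3$. Following \cite{Copeland}, we use $\tau$ also for its involution $q\mapsto-q$. Let
\[
\Lambda=\ker\big(c_*:H_1(S)\to H_1(M)\big).
\]
As $\omega$ varies, these lattices form a local system on $H^s$.

Hitchin's description of the fiber is the following (\cite[Theorem 8.1]{Hitchin}, \cite[Proposition 3.6]{BNR}). Taking the direct image of a line bundle, with multiplication by $q$ as Higgs field, identifies $\{L\in\operatorname{Pic}(S)\mid \Nm L=\xi\otimes K\}$ with $h^{-1}(\omega)$. The construction is made in families over $H^s$.

\begin{lemma}\label{lem.fiber}
The local systems $H_1(h^{-1}(\omega))$ and $\Lambda$ are isomorphic.
\end{lemma}

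\begin{proof}
The fiber is a torsor for the kernel of $\Nm:\Jac(S)\to\Jac(M)$. When each Jacobian is written as $(H_1\otimes\RR)/H_1$, the norm is induced by $c_*$. This map is onto $H_1(M)$, since a loop based at a branch point lifts to a loop. Hence the kernel of the norm is the torus $(\Lambda\otimes\RR)/\Lambda$. A local section of $h$ identifies the fibers with these tori. Two such identifications differ by translations, so they agree on homology, and the local isomorphisms glue.
\end{proof}

Over $M^\circ$ we put $q=z\eta$, so that the equation of $S$ is $z^2=f$. The preimage $c^{-1}(e_j)$ is a circle made of the two lifts of $e_j$. Let $\bar e_j$ be the lift on which $z\in e^{i\theta_j/2}\RR_{\geq0}$. Define
\[
\psi:\ZZ E\to\Lambda,\qquad \psi(e)=[\bar e-\tau\bar e].
\]

\begin{proposition}\label{prop.onto}
The map $\psi$ is surjective.
\end{proposition}

\begin{proof}
All branch points are vertices, so the decomposition of Lemma \ref{lem.cells} lifts to $S$, with two cells above each edge and each face. Represent an element of $\Lambda$ by a cellular cycle $a$. Then $c_*a=\partial b$ for a cellular 2-chain $b$ on $M$. Choose a 2-chain $\bar b$ on $S$ with $c_*\bar b=b$, and replace $a$ by $a-\partial\bar b$. Now $c_*a=0$ as a chain, which says that $\bar e$ and $\tau\bar e$ have opposite coefficients in $a$ for every $e\in E$.
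\end{proof}

\section{intersection pairings}\label{sec.pairing}

Define the pairing on $\ZZ E$ by pulling back the intersection form of $S$, so that $e\cdot e'=\psi(e)\cdot\psi(e')$. Let $\langle\ ,\ \rangle$ be the symmetric form on $\ZZ X$ for which the vertices are orthonormal.

\begin{proposition}\label{prop.pairing}
For $j<k$ we have $e_j\cdot e_k=\langle\partial e_j,\partial e_k\rangle$. The kernel of $\psi$ is the radical of the pairing.
\end{proposition}

\begin{proof}
The circles above $e_j$ and $e_k$ meet only above common vertices, and there $z$ is a local coordinate on $S$. The cycle $\bar e_j-\tau\bar e_j$ passes through $z=0$ in the direction $e^{i\theta_j/2}$ at the tail of $e_j$, and in the opposite direction at its head. Since $0<(\theta_k-\theta_j)/2<\pi$, the pair $(e^{i\theta_j/2},e^{i\theta_k/2})$ is positively oriented. A common vertex therefore contributes the product of its coefficients in $\partial e_j$ and $\partial e_k$.

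The space $\Lambda\otimes\RR$ is the $(-1)$-eigenspace of $\tau$ on $H_1(S)\otimes\RR$. Because $\tau$ preserves the intersection form, its two eigenspaces are orthogonal, and the form is nondegenerate on each. The second claim follows, since $\psi$ is onto and $\Lambda$ is torsion-free.
\end{proof}

\section{monodromy}\label{sec.monodromy}

It remains to compute the action of the generators. We use the Picard--Lefschetz formula in this form (\cite[Section 1]{AGV}, \cite[Section 6]{Lamotke}). Let $r$ be a proper holomorphic map from a smooth complex surface to a disk about $0$, with a single critical point, near which $r=v^2+w^2$. In a fiber with $r$ small and positive, let $\delta$ be the class of the circle on which $v$ and $w$ are real. Then a counterclockwise circuit of $0$ acts on the first homology of that fiber by $a\mapsto a-(a\cdot\delta)\delta$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
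The first assertion is Proposition \ref{prop.line}. The second follows from Lemma \ref{lem.fiber} and Propositions \ref{prop.onto} and \ref{prop.pairing}. By Lemma \ref{lem.fiber}, we may check the third on $\Lambda$.

Along the loop $e^{i\theta}\omega$, the spectral curve is carried by $q\mapsto e^{i\theta/2}q$. So this loop acts as the involution, which sends $\psi(e)$ to $-\psi(e)$.

Let $S_t$ be the spectral curve of $(f-t)\eta^2$. It is unramified above $Z$ for every $t$, and above $M^\circ$ it is the level set $f-z^2=t$. The curves $S_t$ thus form a proper family with smooth total space, whose only critical points are the points $(p_j,0)$. Choose a coordinate $w$ at $p_j$ with $f=t_j-e^{i\theta_j}w^2$, and put $z=e^{i\theta_j/2}v$. Then
\[
t=t_j-e^{i\theta_j}(v^2+w^2).
\]
For $t$ on the segment $[0,t_j)$ and close to $t_j$, the circle on which $v$ and $w$ are real is the preimage in $S_t$ of the arc $e_j\cap f^{-1}[t,t_j]$. For every $t\in[0,t_j)$, the function $f-t$ vanishes on this arc exactly at its two ends. The preimages therefore form a continuous family of circles as $t$ returns to $0$, and the last of them is $c^{-1}(e_j)$. Hence the vanishing cycle of $\sigma_j$ is $\pm\psi(e_j)$, and
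\[
\sigma_j\psi(e)=\psi(e)-(e\cdot e_j)\psi(e_j).\qedhere
\]
\end{proof}

\section{Hyperelliptic curves}\label{sec.hyperelliptic}

The theorem is now proved. In this section we work out the graph for one choice of $\eta$ and $f$ on a hyperelliptic curve. Put $m=2g-3$.

\begin{proposition}\label{prop.explicit}
If $M$ is hyperelliptic, then $\cG$ may be taken to have vertices $0^\pm,x_1^\pm,\ldots,x_m^\pm$ and edges $b_1,\ldots,b_{2g+1}$, $u_1,\ldots,u_m$, $l_1,\ldots,l_m$, with
\[
\partial b_k=0^+-0^-,\qquad \partial u_j=0^+-x_j^+,\qquad \partial l_j=x_j^--0^-.
\]
The pairing is given by
\begin{align*}
b_j\cdot b_k&=2, & u_j\cdot u_k&=l_j\cdot l_k=1 &&\text{for } j<k,\\
u_j\cdot l_k&=0, & b_j\cdot u_k&=b_j\cdot l_k=1 &&\text{for all } j,k,
\end{align*}
and the kernel of $\psi$ is generated by $\rho=\sum_{j=1}^m(-1)^j(u_j-l_j)$.
\end{proposition}

\begin{proof}
Write $M$ as $y^2=\prod_{k=1}^{2g+1}(x-a_k)$ and take $\eta=dx/y$. Then $Z=\{\infty\}$ and $N=6g-5$. The functions $x$ and $y$ have poles of orders $2$ and $2g+1$. So $H$ contains $y$ and $P=x+x^{m+1}$, and the pole of $P$ has order $4g-4$.

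The polynomial $P$ vanishes at $0$ and at the points $x_j=e^{(2j-1)\pi i/m}$, $1\leq j\leq m$. Since $P(sx_j)=(s-s^{m+1})x_j$, it folds $[0,x_j]$ onto a segment of argument $(2j-1)\pi/m$. The $m$ fold points are all of its critical points in the $x$-plane.

Translate the coordinate $x$ so that the $a_k$ have distinct arguments in $(0,\pi/m)$, and then rescale it so that they are very close to $0$. Near $0$ the map $P$ is invertible and $P(x)/x$ is close to $1$, so after renumbering,
\[
0<\arg P(a_1)<\dots<\arg P(a_{2g+1})<\pi/m .
\]
The local inverse of $P$ takes $[0,P(a_k)]$ to an arc from $0$ to $a_k$. Let $b_k$ be the preimage of this arc in $M$. It joins the two points $0^\pm$ above $x=0$. Let $u_j$ and $l_j$ be the lifts of $[0,x_j]$ containing $0^+$ and $0^-$, and call their other ends $x_j^+$ and $x_j^-$.

As a function on $M$, $P$ folds each of these $6g-5$ arcs onto a segment issuing from $0$. The fold points account for all $N$ zeroes of $dP$, so these zeroes are simple and each arc contains just one. The critical values have distinct arguments, except that $u_j$ and $l_j$ share a critical value. At the fold points of $u_j$ and $l_j$, the function $y$ takes opposite nonzero values. So if $\epsilon$ is small and has general argument, then $f=P+\epsilon y$ is Morse and its critical values have distinct arguments. Each arc, having one simple critical point and no other, moves continuously with $\epsilon$ and becomes an edge of $\cG$.

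In the order of arguments the $b_k$ come first, then $u_1$ and $l_1$, then $u_2$ and $l_2$, and so on. Proposition \ref{prop.pairing} now gives the table. The order of $u_j$ and $l_j$ does not matter, as they are disjoint.

Finally, $b_k\cdot\rho=0$, and since $m$ is odd,
\[
u_k\cdot\rho=-\,l_k\cdot\rho=\sum_{j>k}(-1)^j-\sum_{j<k}(-1)^j=0 .
\]
The lattice $\Lambda$ has rank $2(4g-3)-2g=6g-6$, so $\ker\psi$ has rank one. It contains the primitive vector $\rho$, which therefore generates it.
\end{proof}

\begin{remark}
The multiple edges can be removed. There are $4g-6\geq2g$ edges $u_j$, $l_j$, so we may choose distinct ones $d_1,\ldots,d_{2g}$. For $k\leq 2g$, replace $b_k$ by $\sigma_{d_k}b_k=b_k-d_k$, and replace $\sigma_{b_k}$ by its conjugate under $\sigma_{d_k}$. This only changes the basis of $\ZZ E$ and the generators of the group, so Theorem \ref{thm.main} continues to hold. The new edges join distinct vertices $x_j^\pm$ to $0^\mp$, so the new graph is simple.
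\end{remark}

\section{A note regarding the action on $\ZZ E$}\label{sec.note}

The formulas of Theorem \ref{thm.main} define an action on $\ZZ E$ of the free group on the symbols $\sigma_e$ and $\tau$. On the quotient $\Lambda$, this action factors through $\pi_1(H^s)$ and is the monodromy. The statement in \cite{Copeland} speaks of $\pi_1(H^s)$ acting on $\ZZ E$ itself, but the computation there takes place in $H_1(S)$, and the statement has to be read as we have read it.

Indeed, both Copeland's graph and ours have more than $6g-6$ edges, so the pairing has a nonzero radical. The maps $\sigma_e$ fix the radical and $\tau$ negates it. An action of $\pi_1(H^s)$ on $\ZZ E$ generated by these maps would thus give a character $\pi_1(H^s)\to\{\pm1\}$ taking the value $-1$ on $\tau$. However, $H\setminus H^s$ is the cone over the dual variety of the bicanonical curve, an irreducible hypersurface of degree $10g-10$. So $\tau$ is $10g-10$ times a generator of $H_1(H^s)\cong\ZZ$, and no such character exists.

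\end{document}
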